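\documentclass[a4paper,10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Con}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}

\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{The metric splitting of globally hyperbolic spacetimes with continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a spacetime with a continuous metric is globally hyperbolic if and only if it is $\Con^1$-isometric to an orthogonal product $(\R\times S,-\beta\,dt^2+\gamma_t)$ whose slices are Cauchy hypersurfaces. One can arrange that $\beta\leq1$ and that a given spacelike $\Con^1$ Cauchy hypersurface is a slice. If the metric has modulus of continuity $\omega$, the isometry can be chosen so that its differential has modulus $\sqrt\omega$. Examples in every dimension $\geq3$ show that in general the square root cannot be improved and the time function cannot be smooth.
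\end{abstract}

\section{Introduction}
Much of the analysis on a globally hyperbolic spacetime $(M,g)$ starts by writing it as
\begin{equation}\label{eq-split}
 (M,g)\cong(\R\times S,\,-\beta\,dt^2+\gamma_t)\,,
\end{equation}
with $\beta$ a positive function, $\gamma_t$ a family of Riemannian metrics on $S$ and every slice $\{t\}\times S$ a Cauchy hypersurface. For smooth metrics this \emph{metric splitting} is due to Bernal and S\'anchez (\cite{BS:05}), who refined the topological splitting of Geroch (\cite{Ger:70}). One may also prescribe a slice (\cite{BS:06}) or require $\beta\leq1$ (\cite{MS:11}). Thus, in the smooth theory, global hyperbolicity is expressed by any one of the following:
\begin{enumerate}
 \item non-total imprisonment and compact causal diamonds,
 \item non-total imprisonment and compact spaces of causal curves between two points,
 \item the presence of a Cauchy hypersurface,
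 \item the splitting \eqref{eq-split}.
\end{enumerate}

The product structure in \eqref{eq-split} is obtained from the flow of the normalized gradient of a Cauchy temporal function, and this step depends on the regularity of $g$. For a locally Lipschitz metric it only provides a locally bi-Lipschitz map. For a continuous or H\"older continuous metric the gradient need not be uniquely integrable, so that there is no flow at all.
\bigskip

Let us recall what is known for continuous metrics. S\"amann (\cite{Sae:16}), using the causality theory of Chru\'sciel and Grant (\cite{CG:12}), proved that the first three conditions remain equivalent. In place of the fourth he obtained a topological splitting, together with a metric splitting of an auxiliary smooth metric with wider lightcones.

Fathi and Siconolfi (\cite{FS:12}), Bernard and Suhr (\cite{BeSu:18,BeSu:20}) and Minguzzi (\cite{Min:19}) constructed smooth Cauchy temporal functions for general fields of cones. These functions can be made steep and can have a prescribed level set, and they lead to diffeomorphisms $M\cong\R\times S$ with spacelike slices and timelike lines. The lines are in general not orthogonal to the slices, i.e., the metric keeps its mixed terms, the \emph{shift}.

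H\"ormann, Kunzinger and Steinbauer (\cite{HKS:12}) took the splitting as the definition of global hyperbolicity for generalized metrics. Garc\'ia-Heveling and Soultanis (\cite{GS:22}) gave a continuous globally hyperbolic metric of the form \eqref{eq-split} with causal bubbles. They stressed that the smooth theory does not supply such a form for continuous metrics, and that its existence was unclear even for some explicit examples.
\bigskip

Here we show that the fourth condition is equivalent to the other three for all continuous metrics, the isometry in \eqref{eq-split} being a $\Con^1$-diffeomorphism (Theorem \ref{thm-main}). This is the natural class, since $\Con^1$-diffeomorphisms preserve continuity of the metric. More precisely, a metric of class $\Con^{0,\omega}$ has a splitting of class $\Con^{1,\sqrt\omega}$. So a $\Con^{0,\alpha}$-metric splits in $\Con^{1,\alpha/2}$, and for a locally Lipschitz metric we get $\Con^{1,1/2}$ instead of bi-Lipschitz.

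In general no smooth temporal function will do (Theorem \ref{thm-sharp}), so the time function has to be constructed together with the projection $x\colon M\to S$. In dimension $n+1$ the conditions $g^{-1}(dt,dx^i)=0$ are $n$ quadratic equations for $n+1$ unknowns. We solve them by convex integration, the method that originates in the work of Nash and Kuiper on isometric embeddings (\cite{Nas:54,Kui:55}, see also \cite{Gro:86}). Several devices are borrowed from that theory. As in Conti, De Lellis and Sz\'ekelyhidi (\cite{CDS:12}), we mollify at each stage and use the commutator estimate of Constantin, E and Titi (\cite{CET:94}). The halving of the H\"older exponent is familiar from \cite{Kal:78,CDS:12}. Placing different oscillations at disjoint times, and removing what has zero time average by a primitive in time, is an idea used for the equations of fluid dynamics (\cite{CL:22,GR:24}). What is specific to our problem is the perturbation in Proposition \ref{prop-step}, whose leading quadratic term cancels the time average of the shift exactly.
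\bigskip

After fixing notation below, we show in Section \ref{sec-step} how to reduce a small shift of a smooth metric. In Section \ref{sec-loc} we iterate this to remove the shift of a continuous metric in a chart. Section \ref{sec-split} contains the global construction and the characterization of global hyperbolicity, and in Section \ref{sec-opt} we prove upper bounds for the regularity of splittings.

\subsection*{Preliminaries}
Throughout, $M$ is a smooth connected manifold of dimension $n+1\geq2$ with a continuous time-oriented metric $g$ of signature $(-,+,\dots,+)$, and $h$ is a smooth complete Riemannian metric on $M$. Our causal notions are those of \cite{Sae:16}. Causal curves are locally Lipschitz, and a \emph{Cauchy hypersurface} is a set which every inextendible causal curve meets exactly once. The spacetime is \emph{globally hyperbolic} if no compact set contains a future or past inextendible causal curve and all sets $J^+(p)\cap J^-(q)$ are compact. A $\Con^1$-function $\tau$ is \emph{temporal} if $d\tau(v)>0$ for all future directed causal vectors $v$. It is \emph{Cauchy temporal} if in addition it maps every inextendible causal curve onto $\R$.

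From causality theory we only need the following two results.
\begin{thm}\label{thm-known}
\leavevmode
\begin{enumerate}
 \item (\cite[Theorems 5.7 and 5.9]{Sae:16}) $(M,g)$ is globally hyperbolic if and only if it contains a Cauchy hypersurface.
 \item (\cite{BeSu:18}, \cite[Theorem 1]{BeSu:20}) If $(M,g)$ is globally hyperbolic, then for any choice of $h$ there is a smooth Cauchy temporal function $\tau$ with $d\tau(v)\geq|v|_h$ for all future directed causal $v$. It can be chosen to vanish on a given smooth spacelike Cauchy hypersurface.
\end{enumerate}
\end{thm}

A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Then $\sqrt\omega$ is a modulus too, and
\begin{equation}\label{eq-concave}
 \omega(\kappa r)\geq\kappa\,\omega(r)\qquad(0\leq\kappa\leq1)\,.
\end{equation}
We write $\osc_rf:=\sup_{|y-z|\leq r}|f(y)-f(z)|$. A function is of class $\Con^{0,\omega}$ if locally $\osc_rf\leq C\omega(r)$, and of class $\Con^{1,\omega}$ if it is $\Con^1$ with derivatives in $\Con^{0,\omega}$. By \eqref{eq-concave} these classes are well-defined for tensor fields and maps on smooth manifolds.

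\emph{Every continuous metric is of class $\Con^{0,\omega}$ for some $\omega$.} Indeed, cover $M$ by the interiors of countably many compact coordinate balls. On the $j$-th one $\osc_rg\leq\omega_j(r)$ for some bounded, continuous, concave, non-decreasing $\omega_j$ with $\omega_j(0)=0$, and we may take $\omega(r):=r+\sum_j2^{-j}\min(\omega_j(r),1)$.

\begin{defi}
 An \emph{orthogonal splitting} of $(M,g)$ is a $\Con^1$-diffeomorphism $\Psi=(t,x)\colon M\to\R\times S$, where $S$ is a smooth manifold, such that $t$ is temporal and $\Psi_*g=-\beta\,dt^2+\gamma_t$, with $\beta>0$ and $\gamma_t$ Riemannian metrics on $S$.
\end{defi}
Here $\beta$ and $\gamma_t$ are automatically continuous on $\R\times S$.

Points of $\R^{n+1}$ are written $y=(y^0,y')$. Latin tensor indices run from $1$ to $n$ and are summed when repeated. We use Euclidean norms and the associated operator norms, and put $\eta:=\mathrm{diag}(-1,1,\dots,1)$ and $(K)_r:=\{y:\dist(y,K)\leq r\}$. The letter $G$ stands for a symmetric contravariant $2$-tensor, such as $g^{-1}$. For a $\Con^1$-map $\Phi=(\Phi^0,\dots,\Phi^n)$ we define the \emph{defect}
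\begin{equation*}
 E(G,\Phi):=\big(G(d\Phi^0,d\Phi^i)\big)_{i=1}^n\,.
\end{equation*}
An invertible matrix is block diagonal exactly when its inverse is. So a $\Con^1$-diffeomorphism $(t,x)$ with $t$ temporal is an orthogonal splitting if and only if $E(g^{-1},(t,x))=0$ in all charts of $S$. Finally, we call $\Phi$ \emph{adapted} if $\Phi^0=0$ wherever $y^0=0$. This condition will serve to keep one slice fixed.

\section{Reducing the shift of a smooth metric}\label{sec-step}
We first work at unit scale, with a smooth $G$ whose derivatives have size $\sigma$ and whose mixed components have size $\sigma^2$. A change of coordinates oscillating in time with frequency $\lambda$ will reduce the mixed components by a high power of $\lambda$. It is built from two fixed profiles.

\begin{lem}\label{lem-prof}
 There are functions $P,Q$, each the fifth derivative of an element of $\Con^\infty_c((0,1))$, such that $\int P'Q=0$ and $\int P''Q'=1$.
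\end{lem}
\begin{pr}
 Let $\mathcal V$ be the space of these fifth derivatives and fix $0\neq P\in\mathcal V$. It suffices to show that the functionals $Q\mapsto\int P'Q$ and $Q\mapsto\int P''Q'=-\int P'''Q$ on $\mathcal V$ are linearly independent. If $aP'+bP'''$ annihilates $\mathcal V$, then its fifth derivative vanishes, and since it has compact support it is zero. A non-trivial linear ordinary differential equation with constant coefficients has no non-zero compactly supported solution, so $a=b=0$.
\end{pr}

\begin{prop}\label{prop-step}
 Let $\Omega\subseteq\R^{n+1}$ be open and $K$ compact with $(K)_3\subseteq\Omega$. Let $N\geq1$, $\lambda\geq2n$ and $0<\sigma\leq\lambda^{-9}$. Suppose that $G$ is smooth on $\Omega$, that $|G-\eta|\leq\frac12$, and that
 \begin{equation*}
  |D^kG|\leq N\sigma\quad(1\leq k\leq6)\,,\qquad|D^kE(G,\id)|\leq N\sigma^2\quad(0\leq k\leq6)\,.
 \end{equation*}
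 Then there is a smooth adapted map $w\colon\R^{n+1}\to\R^{n+1}$ supported in $(K)_3$ such that
 \begin{gather}
  |D^kw|\leq C\lambda^k\sigma\qquad(k=0,1,2)\,,\label{eq-w}\\
  |E(G,\id+w)|\leq\mathbf 1_{\Omega\setminus K}\,|E(G,\id)|+C\lambda^{-7}\sigma^2\quad\text{on }\Omega\,,\label{eq-newE}
 \end{gather}
 where $C$ depends only on $n$ and $N$.
\end{prop}
\begin{pr}
 In this proof we write $(t,x)$ for $(y^0,y')$, and all constants depend only on $n$ and $N$. Since $-G^{00}\in[\frac12,\frac32]$, we may divide $G$ by $-G^{00}$. So we assume that $G^{00}=-1$, $G^{0i}=e^i$ and $G^{ij}=c^{ij}$, where the eigenvalues of $c$ lie in $[\frac13,3]$, $|D^kc|\leq C\sigma$ for $1\leq k\leq6$, and $|D^ke|\leq C\sigma^2$ for $0\leq k\leq6$.

 \emph{The potential.} Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $K$ and supported in $(K)_1$. Fix $m\in\Z$ and consider the slab $\{m\leq t\leq m+1\}$. Let $L_m\subseteq\R^n$ be the projection of its intersection with $(K)_1$, and let $\zeta(x)$ be smooth, equal to $1$ on $L_m$ and supported in $(L_m)_1$. Both cut-offs can be chosen with derivatives up to order six bounded in terms of $n$. Note that $[m,m+1]\times(L_m)_1\subseteq(K)_3$. Define functions $b_l$, supported in $L_m$, by
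 \begin{equation}\label{eq-b}
  c^{il}(m,x)\,b_l(x)=\int_m^{m+1}(\chi e^i)(t,x)\,dt\,.
 \end{equation}
 Put $a_{l\pm}:=\sigma\zeta\pm b_l/(4\sigma)$, so that $a_{l+}^2-a_{l-}^2=b_l$. Let $(A_\nu,B_\nu)$, $\nu=1,\dots,2n$, be the pairs $(a_{l\pm}\cos x^l,\pm a_{l\pm}\sin x^l)$ (no summation). These functions and their derivatives up to order six are bounded by $C\sigma$, and
 \begin{equation}\label{eq-AB}
  \sum_\nu(A_\nu\,dB_\nu-B_\nu\,dA_\nu)=\sum_l(a_{l+}^2-a_{l-}^2)\,dx^l=b_l\,dx^l\,.
 \end{equation}
 With $t_\nu:=m+(\nu-1)/\lambda$ we define on the slab
 \begin{equation*}
  \psi(t,x):=\frac1\lambda\sum_\nu\Big(A_\nu(x)\,P\big(\lambda(t-t_\nu)\big)+B_\nu(x)\,Q\big(\lambda(t-t_\nu)\big)\Big)\,.
 \end{equation*}
 As $\lambda\geq2n$, the summands are supported in disjoint compact time intervals inside $(m,m+1)$. Doing this for every $m$ gives a smooth function $\psi$, which is supported in $(K)_3$, vanishes near integer times and satisfies
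 \begin{equation}\label{eq-psi}
  |\partial_t^aD_x^k\psi|\leq C\sigma\lambda^{a-1}\qquad(a+k\leq6)\,.
 \end{equation}

 \emph{The time averages.} Set
 \begin{equation*}
  F^i:=\chi e^i-(\partial_tc^{ij})\,\partial_j\psi+c^{il}\big(c^{jk}\,\partial_t\partial_j\psi\,\partial_k\partial_l\psi-\partial_t^2\psi\,\partial_t\partial_l\psi\big)
 \end{equation*}
 and $r_m(x):=\int_m^{m+1}F(t,x)\,dt$. We claim that
 \begin{equation}\label{eq-r}
  |r_m|\leq C\lambda^{-7}\sigma^2\,.
 \end{equation}
 The integrals of $P'P$, $Q'Q$, $P'Q$, $Q'P$, $P''P'$ and $Q''Q'$ vanish, while $\int P''Q'=-\int Q''P'=1$. Since different summands of $\psi$ do not overlap, \eqref{eq-AB} gives
 \begin{equation*}
  \int_m^{m+1}\partial_t\partial_j\psi\,\partial_k\partial_l\psi\,dt=0\,,\qquad\int_m^{m+1}\partial_t^2\psi\,\partial_t\partial_l\psi\,dt=b_l\,.
 \end{equation*}
 Replacing $c(t,x)$ by $c(m,x)$ in the last term of $F$ changes it by at most $C\lambda\sigma^3\leq C\lambda^{-8}\sigma^2$. After this replacement its integral cancels that of $\chi e^i$, by \eqref{eq-b}. In the middle term of $F$ we integrate by parts five times in $t$, using that $P$ and $Q$ are fifth derivatives. The new integrand is bounded by $C|\partial_t^6c|\,\lambda^{-6}\sigma$ and is supported in a set of times of measure at most $2n/\lambda$. This proves \eqref{eq-r}.

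 \emph{The perturbation.} Fix $\varphi\in\Con^\infty_c((0,1))$ with $\int\varphi=1$ and let
 \begin{equation*}
  z(t,x):=\int_0^t\Big(F(s,x)-\sum_m\varphi(s-m)\,r_m(x)\Big)\,ds\,.
 \end{equation*}
 The integrand is smooth and its integral across each slab is zero. So on the $m$-th slab we may integrate from $m$ instead of $0$, and in particular $z$ is supported in $(K)_3$. By \eqref{eq-psi} we have $|D_x^kF|\leq C\lambda\sigma^2$ for $k\leq2$ and $|\partial_tF|\leq C\lambda^2\sigma^2$. Hence $|z|+|Dz|\leq C\lambda\sigma^2$ and $|D^2z|\leq C\lambda^2\sigma^2$. We define $w=(u,v^1,\dots,v^n)$ by
 \begin{equation*}
  u:=\partial_t\psi\,,\qquad v^i:=c^{ij}\partial_j\psi+z^i\,.
 \end{equation*}
 Then $w$ is adapted, supported in $(K)_3$ and satisfies \eqref{eq-w}. Expanding the defect gives
 \begin{equation*}
  E(G,\id+w)^i=e^i+\big(c^{ij}\partial_ju-\partial_tv^i\big)+\big(c^{jk}\partial_ju\,\partial_kv^i-\partial_tu\,\partial_tv^i\big)+O(\lambda\sigma^3)\,,
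 \end{equation*}
 where the remainder collects the terms containing both $e$ and $Dw$. The first bracket equals $-(\partial_tc^{ij})\partial_j\psi-\partial_tz^i$. Moreover $Dv^i=c^{il}D\partial_l\psi+O(\lambda\sigma^2)$ and $|Du|\leq C\lambda\sigma$, so the second bracket equals the last term of $F^i$ up to $O(\lambda^2\sigma^3)$. Consequently, on the $m$-th slab,
 \begin{align*}
  E(G,\id+w)&=(1-\chi)e+F-\partial_tz+O(\lambda^2\sigma^3)\\
  &=(1-\chi)e+\varphi(t-m)\,r_m+O(\lambda^2\sigma^3)\,.
 \end{align*}
 Now \eqref{eq-newE} follows from \eqref{eq-r} and $\sigma\leq\lambda^{-9}$.
\end{pr}

\section{Removing the shift in a chart}\label{sec-loc}
To apply Proposition \ref{prop-step} to a continuous metric and a $\Con^1$-map we have to regularize both. The point of the next lemma is that this adds to the defect only the \emph{square} of their oscillation. It is the commutator estimate of \cite{CET:94,CDS:12}, combined with a correction that keeps the map adapted.

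\begin{lem}\label{lem-moll}
 Let $B\subseteq\R^{n+1}$ be an open ball. On $B$ let $G$ be continuous and $\Phi$ an adapted $\Con^1$-map, with $|G-\eta|\leq\frac1{10}$ and $|D\Phi-I|\leq\frac1{10}$. Let $\ell>0$, $B':=\{y\in B:\dist(y,\partial B)>\ell\}$, and for $y\in B'$ set
 \begin{align*}
  s(y)&:=\sup_{|z-y|\leq\ell}\big(|G(z)-G(y)|+|D\Phi(z)-D\Phi(y)|\big)\,,\\
  e(y)&:=\sup_{|z-y|\leq\ell}|E(G,\Phi)(z)|\,.
 \end{align*}
 Then on $B'$ there are a smooth $\bar G$ and a smooth adapted map $\bar\Phi$ such that, pointwise and with $C=C(n)$,
 \begin{enumerate}
  \item $|\bar G-\eta|\leq\frac1{10}$ and $|\bar G-G|\leq\osc_\ell G$,
  \item $|\bar\Phi-\Phi|\leq C\ell s$ and $|D\bar\Phi-D\Phi|\leq Cs$,
  \item $|D^k\bar G|+|D^{k+1}\bar\Phi|\leq Cs\,\ell^{-k}$ for $1\leq k\leq6$,
  \item $|D^kE(\bar G,\bar\Phi)|\leq C(e+s^2)\,\ell^{-k}$ for $0\leq k\leq6$.
 \end{enumerate}
\end{lem}
\begin{pr}
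 Passing to $G(\ell\,\cdot)$ and $\ell^{-1}\Phi(\ell\,\cdot)$ we may assume that $\ell=1$. Denote by a star the convolution with a fixed even, non-negative mollifier supported in the ball of radius $\frac12$. Then $\bar G:=G_*$ satisfies the first assertion.

 Fix $y\in B'$ and write $s=s(y)\leq1$, $e=e(y)$. We say that a smooth function is $\mathcal O(a)$ if each of its derivatives of order $k\geq0$ at $y$ is bounded by $C(n,k)\,a$. With $\xi:=(G-G(y),D\Phi-D\Phi(y))$ we have $\xi_*=\mathcal O(s)$. Since the mollifier is even, also $|\Phi_*(y)-\Phi(y)|\leq s$. The defect is a cubic polynomial in $(G,D\Phi)$. So $E(G,\Phi)=\mathcal L(\xi)+\mathcal R(\xi)$, where $\mathcal L$ is affine and $\mathcal R$ is a polynomial with bounded coefficients and only terms of degree two and three. As $\mathcal L$ commutes with mollification,
 \begin{equation}\label{eq-comm}
  E(G_*,\Phi_*)=E(G,\Phi)_*+\mathcal R(\xi_*)-\mathcal R(\xi)_*=\mathcal O(e+s^2)\,.
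 \end{equation}
 Thus $\Phi_*$ satisfies all the estimates, but it need not be adapted.

 Consider the vector fields $X^\mu:=\bar G(d\Phi_*^\mu,\cdot)$, $0\leq\mu\leq n$. Their coefficients are bounded constants plus $\mathcal O(s)$, and $|X^0(y^0)+1|\leq\frac14$. Let $\pi\in\Con^\infty_c((-\frac12,\frac12))$ be a fixed function with $\pi(0)=1$ and put
 \begin{equation*}
  f(y'):=\Phi_*^0(0,y')\,,\qquad\psi:=-\frac{y^0\,\pi(y^0)\,f(y')}{X^0(y^0)}\,.
 \end{equation*}
 If $|y^0|\geq\frac12$, then $\psi$ is zero near $y$. Otherwise the ball of radius $\frac12$ around $(0,y')$ lies in the unit ball around $y$, so the above estimates for $\Phi_*$ also hold at $(0,y')$, with $2s$ in place of $s$. Since $\Phi^0$ and its derivatives with respect to $y'$ vanish at that point, $f=\mathcal O(s)$. In both cases $\psi=\mathcal O(s)$. We set
 \begin{equation*}
  \bar\Phi:=\Phi_*+(X^0\psi,-X^1\psi,\dots,-X^n\psi)\,.
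 \end{equation*}
 On $\{y^0=0\}$ we have $X^0\psi=-f$, so $\bar\Phi$ is adapted. The second and third assertions follow from $\bar\Phi-\Phi_*=\mathcal O(s)$. The last one follows from \eqref{eq-comm} and
 \begin{equation*}
  E(\bar G,\bar\Phi)^i-E(\bar G,\Phi_*)^i=[X^i,X^0]\psi-\bar G\big(d(X^0\psi),d(X^i\psi)\big)=\mathcal O(s^2)\,.\qedhere
 \end{equation*}
\end{pr}

We can now remove a small, compactly supported defect completely. For the global construction it is essential that the required smallness depends only on the dimension, and not on $\omega$ or on the $\Con^{0,\omega}$-norm of the metric.

\begin{prop}\label{prop-loc}
 There are constants $\sigma_*,C_*>0$, depending only on $n$, with the following property. Let $\omega$ be a modulus, $B\subseteq\R^{n+1}$ an open ball, $U\subseteq B$ open and $K_0\subseteq U$ compact. Let $G\in\Con^{0,\omega}(B)$, let $\Phi_0\in\Con^{1,\sqrt\omega}(B)$ be adapted and let $0<\sigma_0\leq\sigma_*$. Assume that
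 \begin{equation*}
  |G-\eta|\leq\tfrac1{20}\,,\qquad|D\Phi_0-I|\leq\tfrac1{20}\,,\qquad|E(G,\Phi_0)|\leq\sigma_0^2\,\mathbf 1_{K_0}\,.
 \end{equation*}
 Then for every $\delta>0$ there is an adapted $\Phi\in\Con^{1,\sqrt\omega}(B)$, equal to $\Phi_0$ outside a compact subset of $U$, with
 \begin{equation*}
  E(G,\Phi)=0\,,\qquad|\Phi-\Phi_0|\leq\delta\,,\qquad|D\Phi-D\Phi_0|\leq C_*\sigma_0\,.
 \end{equation*}
\end{prop}
\begin{pr}
 In this proof $C$ denotes constants depending only on $n$. We take $\lambda\geq2n$ large compared with them (they do not depend on $\lambda$) and set $\sigma_*:=\lambda^{-9}$, $C_*:=2\lambda^2$.

 \emph{The parameters.} After shrinking $B$ slightly, and $U$ accordingly, there is a $\Lambda$ with $\osc_rG\leq\Lambda\omega(r)$ and $(\osc_rD\Phi_0)^2\leq\Lambda\omega(r)$ for all $r$. Given $\ell_0>0$, define $\sigma_j,\mu_j,\ell_j,\rho_j$ for $j\geq0$ by
 \begin{equation*}
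  \sigma_j=\lambda^{-3j}\sigma_0\,,\qquad\mu_j=\lambda^{-4}\sigma_j\,,\qquad\omega(\ell_j)=\lambda^{-6j}\omega(\ell_0)\,,\qquad\rho_j=\ell_j/\mu_j\,.
 \end{equation*}
 By \eqref{eq-concave} we have $\ell_{j+1}\leq\lambda^{-6}\ell_j$, hence $\rho_{j+1}\leq\lambda^{-3}\rho_j$. Also $\rho_j\geq10\ell_j$. We choose $\ell_0$ so small that $\Lambda\omega(\ell_0)\leq\mu_0^2$, $2\ell_0\leq\delta$ and $(K_0)_{6\rho_0}\subseteq U$. Then
 \begin{equation}\label{eq-data}
  \osc_{\ell_j}G\leq\mu_j^2\,,\qquad\osc_{\ell_j}D\Phi_0\leq\mu_j\qquad(j\geq0)\,,
 \end{equation}
 and the compact sets $K_{j+1}:=(K_j)_{2\rho_j}$ satisfy $(K_j)_{3\rho_j}\subseteq(K_0)_{6\rho_0}$.

 We will construct adapted $\Con^1$-maps $\Phi_j$ on $B$, equal to $\Phi_0$ outside $K_j$, such that
 \begin{gather}
  |E(G,\Phi_j)|\leq\sigma_j^2\,,\label{eq-I1}\\
  \osc_{\ell_j}D\Phi_j\leq\sigma_j\,,\label{eq-I2}\\
  |\Phi_j-\Phi_{j-1}|\leq\ell_{j-1}\,,\qquad|D\Phi_j-D\Phi_{j-1}|\leq\lambda^2\sigma_{j-1}\qquad(j\geq1)\,.\label{eq-I3}
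 \end{gather}
 The map $\Phi_0$ has these properties. Suppose that $\Phi_0,\dots,\Phi_j$ have been found, and drop the index $j$ from $\sigma,\mu,\ell,\rho,K$. By \eqref{eq-I3}, $|D\Phi_j-I|\leq\frac1{20}+2\lambda^{-7}\leq\frac1{15}$.

 \emph{Regularization.} Let $\bar G,\bar\Phi$ be given by Lemma \ref{lem-moll} for $G$, $\Phi_j$ and $\ell$. We have $s\leq2\sigma$ and $e\leq\sigma^2$ on $B'$. In particular $|D\bar\Phi-I|\leq\frac1{10}$. Outside $K$ we have $\Phi_j=\Phi_0$ and $E(G,\Phi_0)=0$, so outside $(K)_\ell$ even $s\leq2\mu$ and $e=0$. Since $|\bar G-G|\leq\mu^2$, it follows that on $B'\setminus(K)_\ell$
 \begin{equation}\label{eq-out}
  \ell^{-1}|\bar\Phi-\Phi_0|+|D\bar\Phi-D\Phi_0|\leq C\mu\,,\qquad|E(\bar G,\bar\Phi)|+|E(G,\bar\Phi)|\leq C\mu^2\,.
 \end{equation}
 Let $0\leq\theta\leq1$ be smooth, equal to $1$ on $(K)_\rho$ and supported in $(K)_{2\rho}\subseteq B'$, with $|D^k\theta|\leq C\rho^{-k}$ for $k=1,2$. Put $\tilde\Phi:=(1-\theta)\Phi_j+\theta\bar\Phi=(1-\theta)\Phi_0+\theta\bar\Phi$, so that
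 \begin{equation}\label{eq-Dtilde}
  D\tilde\Phi=(1-\theta)D\Phi_0+\theta D\bar\Phi+(\bar\Phi-\Phi_0)\otimes d\theta\,.
 \end{equation}
 By \eqref{eq-out} the last term is bounded by $C\ell\mu/\rho=C\mu^2$. At a given point, the defect with respect to $G$ is a quadratic form $q$ in the differential, and
 \begin{equation*}
  q\big((1-\theta)X+\theta Y\big)=(1-\theta)q(X)+\theta q(Y)-\theta(1-\theta)q(X-Y)\,.
 \end{equation*}
 With $X=D\Phi_0$, $Y=D\bar\Phi$ and \eqref{eq-out} we obtain
 \begin{equation}\label{eq-Etilde}
  |E(G,\tilde\Phi)|\leq C\mu^2\quad\text{on }B\setminus(K)_\ell\,.
 \end{equation}

 \emph{Definition of $\Phi_{j+1}$.} Because $B'$ is convex and $|D\bar\Phi-I|\leq\frac1{10}$, the map $Z:=\ell^{-1}\bar\Phi$ is a diffeomorphism from $B'$ onto an open set $\Omega$. Moreover, the image of a closed ball of radius $4\ell$ in $B'$ contains the closed ball of radius $3$ around the image of its center. So $\hat K:=Z((K)_\ell)$ satisfies $(\hat K)_3\subseteq Z((K)_{5\ell})\subseteq\Omega$. Let
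 \begin{equation*}
  \hat G:=(D\bar\Phi\,\bar G\,D\bar\Phi^T)\circ Z^{-1}\,,\qquad\text{so that}\quad E(\hat G,\id)=E(\bar G,\bar\Phi)\circ Z^{-1}\,.
 \end{equation*}
 Then $|\hat G-\eta|\leq(\frac{11}{10})^3-1\leq\frac12$. By Lemma \ref{lem-moll} the derivatives of orders $1$ to $7$ of $Z(\ell\,\cdot)$, and hence of its inverse, are bounded by $C$. The same lemma and the chain rule now show that $\hat G$ and $\hat K$ satisfy the assumptions of Proposition \ref{prop-step} with $N=N(n)$. With the resulting map $w$ we define
 \begin{equation*}
  \Phi_{j+1}:=\tilde\Phi+W\,,\qquad W:=\ell\,w\circ Z\,.
 \end{equation*}
 Here $W$ is smooth and supported in $(K)_{5\ell}$, and
 \begin{equation}\label{eq-W}
  |W|\leq C\ell\sigma\,,\qquad|DW|\leq C\lambda\sigma\,,\qquad|D^2W|\leq C\lambda^2\sigma/\ell\,.
 \end{equation}
 The map $\Phi_{j+1}$ is adapted, since $\tilde\Phi$, $Z$ and $w$ are, and it equals $\Phi_0$ outside $K_{j+1}$. Furthermore $|\Phi_{j+1}-\Phi_j|\leq C\ell\sigma$ and $|D\Phi_{j+1}-D\Phi_j|\leq C\lambda\sigma$, which gives \eqref{eq-I3}.

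 \emph{The new defect.} Near $(K)_{5\ell}$ we have $\Phi_{j+1}=\ell\,(\id+w)\circ Z$ and therefore $E(\bar G,\Phi_{j+1})=E(\hat G,\id+w)\circ Z$. By \eqref{eq-newE}, \eqref{eq-out} and $|\bar G-G|\leq\mu^2$ we get on $(K)_{5\ell}$
 \begin{equation*}
  |E(G,\Phi_{j+1})|\leq C\mu^2+C\lambda^{-7}\sigma^2\leq C\lambda^{-1}\sigma_{j+1}^2\,.
 \end{equation*}
 Elsewhere the same bound follows from \eqref{eq-Etilde}. This gives \eqref{eq-I1}.

 \emph{The new oscillation.} Let $y,z\in B$ with $|y-z|\leq\ell_{j+1}$. If neither point is in $K_{j+1}$, then \eqref{eq-data} applies. Otherwise the segment joining them lies in $B'$. The increment of the first two terms of \eqref{eq-Dtilde} is
 \begin{multline*}
  (1-\theta(z))\big(D\Phi_0(y)-D\Phi_0(z)\big)+\theta(z)\big(D\bar\Phi(y)-D\bar\Phi(z)\big)\\
  +\big(\theta(y)-\theta(z)\big)\big(D\bar\Phi(y)-D\Phi_0(y)\big)\,.
 \end{multline*}
 If $\theta(y)\neq\theta(z)$, then $y\notin(K)_\ell$ and \eqref{eq-out} holds at $y$. So this expression is bounded by $\mu_{j+1}+C(\sigma/\ell+\mu/\rho)\ell_{j+1}$. The last term of \eqref{eq-Dtilde} is $\Con^1$, with derivative at most $C(\mu/\rho+\ell\mu/\rho^2)\leq C\sigma/\ell$. Adding the contribution of $W$ from \eqref{eq-W} we find
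 \begin{equation*}
  \osc_{\ell_{j+1}}D\Phi_{j+1}\leq\mu_{j+1}+C\lambda^2\sigma\,\frac{\ell_{j+1}}{\ell}\leq(\lambda^{-4}+C\lambda^{-1})\,\sigma_{j+1}\,.
 \end{equation*}
 This gives \eqref{eq-I2} and completes the induction.

 \emph{The limit.} By \eqref{eq-I3} the $\Phi_j$ converge in $\Con^1$ to an adapted map $\Phi$ with $|\Phi-\Phi_0|\leq2\ell_0\leq\delta$ and $|D\Phi-D\Phi_j|\leq C_*\sigma_j$ for all $j$. It equals $\Phi_0$ outside $(K_0)_{6\rho_0}$, and $E(G,\Phi)=0$ by \eqref{eq-I1}. Finally, for $\ell_{j+1}<r\leq\ell_j$ we get from \eqref{eq-I2}
 \begin{equation*}
  \osc_rD\Phi\leq(1+2C_*)\lambda^3\sigma_{j+1}\leq(1+2C_*)\lambda^3\sigma_0\sqrt{\omega(r)/\omega(\ell_0)}\,,
 \end{equation*}
 so $\Phi\in\Con^{1,\sqrt\omega}$.
\end{pr}

\section{The metric splitting}\label{sec-split}
We return to the spacetime $(M,g)$. We start from the classical splitting of a smooth metric close to $g$ and deform that metric into $g$ one chart at a time, restoring orthogonality by Proposition \ref{prop-loc}. There is no control on the derivatives of the initial splitting as the smooth metric approaches $g$. For this reason the charts are chosen after the smooth metric, and only constants depending on the dimension enter.

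\begin{thm}\label{thm-approx}
 Let $g\in\Con^{0,\omega}$, let $\tau$ be a smooth Cauchy temporal function, $S:=\tau^{-1}(0)$, and let $\eps\colon M\to(0,\infty)$ be continuous. Then there is an orthogonal splitting $(t,x)\colon M\to\R\times S$ of class $\Con^{1,\sqrt\omega}$ such that $t$ is Cauchy temporal, $t^{-1}(0)=S$, and
 \begin{equation}\label{eq-close}
  |t-\tau|<\eps\,,\qquad|dt-d\tau|_h<\eps\,.
 \end{equation}
\end{thm}
\begin{pr}
 Decreasing $\eps$, we may assume that $\eps\leq1$ and that every $\Con^1$-function $t$ satisfying \eqref{eq-close} is temporal. Any such $t$ is then Cauchy temporal.

 \emph{The initial splitting.} Let $G:=g^{-1}$ and consider the continuous Riemannian metric $\hat g:=g+2|G(d\tau,d\tau)|^{-1}d\tau^2$. In a $\hat g$-orthonormal coframe starting with a multiple of $d\tau$ we have $G=\eta$. Put $C_1:=100\,C_*$. Let $s\colon M\to(0,s_0]$ be continuous, where $s_0$ is a sufficiently small constant depending only on $n$. We also take $s$ so small that for all covectors $\xi$
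 \begin{equation}\label{eq-s}
  |\xi|_{\hat g}\leq4(n+2)C_1s\,|d\tau|_{\hat g}\quad\Longrightarrow\quad|\xi|_h<\eps\,.
 \end{equation}
 Choose a smooth $G_0$ with $|G-G_0|_{\hat g}\leq s^2$. Since $s_0$ is small, $G_0$ is Lorentzian, $G_0(d\tau,d\tau)<0$, and the smooth vector field $X:=G_0(d\tau,\cdot)/G_0(d\tau,d\tau)$ is $g$-timelike. Also, if $\hat g_0$ is formed from $G_0$ as $\hat g$ was from $G$, the norms of $\hat g$ and $\hat g_0$ differ by a factor less than $2$.

 The maximal integral curves of $X$ are inextendible causal curves and $X\tau=1$. As $\tau$ is Cauchy temporal, $X$ is complete. Its flow identifies $M$ smoothly with $\R\times S$, so that $\tau$ is the first projection and $X=\partial_\tau$. By a \emph{product chart} we mean the restriction to an open set of coordinates $(a\tau,x^1,\dots,x^n)$, where $a>0$ is constant and $(x^i)$ is a chart of $S$. We call a $\Con^1$-map $M\to M$ \emph{orthogonal} for a given tensor if its defect vanishes when its values are expressed in product charts. This does not depend on the choice of these charts. By the definition of $X$, the identity is orthogonal for $G_0$.

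 \emph{The charts.} Each point has a product chart in which $G_0=\eta$ at that point, so that $\hat g_0$ is Euclidean there. Hence there is a locally finite family of product charts with relatively compact domains $V_j$, $j\geq1$, together with coordinate balls $B_j$ that cover $M$ and have compact closure in $V_j$, such that on $V_j$:
 \begin{itemize}
  \item the Euclidean norm and the norm of $\hat g$ differ by a factor of at most $2$,
  \item $|G_0-\eta|\leq\frac1{40}$ and $\sup_{V_j}s\leq2\inf_{V_j}s$.
 \end{itemize}
 In these charts $|G-G_0|\leq4s^2\leq\frac1{40}$, and the differentials of the transition maps have norm at most $4$. As $M$ has covering dimension $n+1$, there are open sets $U_j\subseteq B_j$ covering $M$ such that no point lies in more than $n+2$ of them. Let $(\chi_j)_j$ be a smooth partition of unity with $\mathrm{supp}\,\chi_j\subseteq U_j$ and set
 \begin{equation*}
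  G_j:=G_0+(\chi_1+\dots+\chi_j)(G-G_0)\,.
 \end{equation*}
 Then $G_j\in\Con^{0,\omega}$ and $|G_j-\eta|\leq\frac1{20}$ in each of our charts. Finally, let $r\colon M\to(0,1]$ be continuous, smaller than the injectivity radius of $h$, and such that $d^h(p,q)\leq r(p)$ implies $|\tau(q)-\tau(p)|<\eps(p)$.

 \emph{The induction.} Starting with $\Psi_0:=\id$ we construct maps $\Psi_j\colon M\to M$ of class $\Con^{1,\sqrt\omega}$ such that
 \begin{enumerate}
  \item[(a)] $\Psi_j$ is orthogonal for $G_j$, $\Psi_j(S)\subseteq S$ and $\Psi_j(\overline{B_k})\subseteq V_k$ for all $k$,
  \item[(b)] $\Psi_j=\Psi_{j-1}$ outside a compact subset of $U_j$, and $d^h(\Psi_j,\Psi_{j-1})\leq2^{-j}r$,
  \item[(c)] for all $k$ we have $|D\Psi_j-D\Psi_{j-1}|\leq C_1s$ on $B_k$, where the $k$-th chart is used in source and target.
 \end{enumerate}
 Each point is affected by at most $n+2$ steps. So once $\Psi_1,\dots,\Psi_j$ are constructed, (b) and (c) give, in the $k$-th chart,
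 \begin{equation}\label{eq-near-id}
  |D\Psi_j-I|\leq(n+2)C_1s\leq\tfrac1{20}\quad\text{on }B_k\,.
 \end{equation}
 Suppose that $\Psi_{j-1}$ is given. In the $j$-th chart it is an adapted map on the ball $B_j$, and
 \begin{equation*}
  E(G_j,\Psi_{j-1})=\chi_j\,E(G-G_0,\Psi_{j-1})\,.
 \end{equation*}
 This has compact support in $U_j$ and is bounded by $4(\frac{21}{20})^2s^2\leq\sigma_0^2$, where $\sigma_0:=3\sup_{V_j}s\leq\sigma_*$. We let $\Psi_j$ be the map given by Proposition \ref{prop-loc} on $B_j$, and $\Psi_{j-1}$ elsewhere. It is orthogonal for $G_j$ and maps $S$ into $S$. In the $j$-th chart it satisfies $|\Psi_j-\Psi_{j-1}|\leq\delta$ and $|D\Psi_j-D\Psi_{j-1}|\leq6C_*s$.

 Only finitely many $\overline{B_k}$ meet $\overline{B_j}$, so (a) and (b) hold if $\delta$ is small. For such a $k$ let $T$ be the transition map from the $j$-th to the $k$-th chart. At $p\in B_j\cap B_k$ the differential of $\Psi_j$ in the $k$-th chart is $DT(\Psi_j(p))\,D\Psi_j(p)\,DT(p)^{-1}$, and likewise for $\Psi_{j-1}$. So the difference in (c) is at most
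 \begin{equation*}
  96\,C_*s(p)+5\,|DT(\Psi_j(p))-DT(\Psi_{j-1}(p))|\,.
 \end{equation*}
 Since $DT$ is uniformly continuous near the compact set $\Psi_{j-1}(\overline{B_j}\cap\overline{B_k})\subseteq V_j\cap V_k$, also (c) holds for small $\delta$.

 \emph{The limit.} On any compact set we eventually have $G_j=G$ and $\Psi_j=\Psi_{j-1}$. So $\Psi=(t,x):=\lim_j\Psi_j$ is of class $\Con^{1,\sqrt\omega}$ and orthogonal for $G$. By \eqref{eq-near-id} it is a local diffeomorphism, and by (b) we have $d^h(\Psi(p),p)\leq r(p)$ for all $p$. As $r\leq1$ and $h$ is complete, $\Psi$ is proper, hence a covering map of the connected manifold $M$. It is homotopic to the identity along the unique minimizing $h$-geodesics from $p$ to $\Psi(p)$. Thus it is surjective on fundamental groups and has only one sheet, i.e., it is a diffeomorphism.

 The first row of \eqref{eq-near-id} gives $|dt-d\tau|_{\hat g}\leq4(n+2)C_1s\,|d\tau|_{\hat g}$. So \eqref{eq-close} follows from \eqref{eq-s} and the choice of $r$. In particular $t$ is Cauchy temporal and $\Psi$ is an orthogonal splitting. Finally, $t$ vanishes on $S$ and increases strictly along the integral curves of $X$, so $t^{-1}(0)=S$.
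\end{pr}

We are now ready for the main result. Recall that its hypothesis is met by every continuous metric, for a suitable $\omega$. The completeness condition in it is modelled on the smooth case, cf.\ \cite{BG:24}.

\begin{thm}\label{thm-main}
 Let $(M,g)$ be a spacetime with $g\in\Con^{0,\omega}$. The following are equivalent.
 \begin{enumerate}
  \item\label{it-gh} $(M,g)$ is globally hyperbolic.
  \item\label{it-split} There is an orthogonal splitting all of whose slices are Cauchy hypersurfaces.
  \item\label{it-strong} There is an orthogonal splitting of class $\Con^{1,\sqrt\omega}$ such that $\beta\leq1$ and the Riemannian metric $dt^2+\beta^{-1}\gamma_t$ is complete.
 \end{enumerate}
 The slices of any splitting as in \ref{it-strong} are Cauchy hypersurfaces, and every smooth spacelike Cauchy hypersurface is the slice $t^{-1}(0)$ of such a splitting.
\end{thm}
\begin{pr}
 Assume \ref{it-gh}. Enlarging $h$, we may suppose that $-g(v,v)\leq h(v,v)$ for all $v$. By Theorem \ref{thm-known} there is a smooth Cauchy temporal function with $d\tau(v)\geq2|v|_h$ for future directed causal $v$. If a smooth spacelike Cauchy hypersurface is prescribed, we let $\tau$ vanish on it. It then equals $\tau^{-1}(0)$, since one Cauchy hypersurface cannot be a proper subset of another. Theorem \ref{thm-approx} with $\eps=1$ gives an orthogonal splitting of class $\Con^{1,\sqrt\omega}$ with the same zero slice and with $dt(v)\geq|v|_h$ for future directed causal $v$.

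 In particular $|\partial_t|_h\leq1$, so $\beta=-g(\partial_t,\partial_t)\leq1$. If $Y$ is tangent to a slice and $\gamma_t(Y,Y)=\beta$, then $\partial_t\pm Y$ are future directed null vectors. Hence $|\partial_t\pm Y|_h\leq1$ and so $|Y|_h\leq1$. This shows that $h\leq2(dt^2+\beta^{-1}\gamma_t)$, and \ref{it-strong} follows from the completeness of $h$.

 Assume \ref{it-strong}. Along a future directed causal curve $t$ increases strictly, and the length of the curve with respect to $dt^2+\beta^{-1}\gamma_t$ is at most $\sqrt2$ times the increment of $t$. By completeness both ends of an inextendible causal curve have infinite length. So it meets every slice exactly once, which gives \ref{it-split}. Finally, \ref{it-split} implies \ref{it-gh} by Theorem \ref{thm-known}.
\end{pr}

The inverse of a $\Con^{1,\sqrt\omega}$-diffeomorphism is of the same class, so $\beta$ and $\gamma_t$ in \ref{it-strong} are of class $\Con^{0,\sqrt\omega}$. For $\omega(r)=r^\alpha$ with $0<\alpha\leq1$ we obtain a splitting of class $\Con^{1,\alpha/2}$. If one only asks for a $\Con^1$-splitting, the prescribed slice need not be smooth.

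\begin{cor}
 Let $g$ be continuous and let $\Sigma$ be a spacelike $\Con^1$ Cauchy hypersurface. Then there is an orthogonal splitting with $t^{-1}(0)=\Sigma$ and $\beta\leq1$, all of whose slices are Cauchy hypersurfaces.
\end{cor}
\begin{pr}
 By Theorem \ref{thm-known} and the first step in the proof of Theorem \ref{thm-approx} we can identify $M$ smoothly with a product $\R\times S$ whose lines $\R\times\{x\}$ are inextendible timelike curves. Each line meets $\Sigma$ once and transversally, so $\Sigma$ is the graph of some $f\in\Con^1(S)$. The map $F(\tau,x):=(\tau-f(x),x)$ is a $\Con^1$-diffeomorphism. Thus $F_*g$ is a continuous metric, and $F(\Sigma)=\{0\}\times S$ is a smooth spacelike Cauchy hypersurface for it. Apply Theorem \ref{thm-main} to $F_*g$ and compose the resulting splitting with $F$.
\end{pr}

\section{Limits on the regularity}\label{sec-opt}
In this section we show that the square root in Theorem \ref{thm-main} cannot be avoided in general. For $G=\eta+H$ and $\Phi=\id+(u,v)$, the linear part of the equation $E(G,\Phi)=0$ reads $H^{0i}+\partial_iu-\partial_0v^i=0$. In a thin tube around the time axis the last term averages out and the middle one is a spatial gradient. So a curl of $H^{0i}$ has to be balanced by the quadratic terms. We use a metric which has such a curl along every future timelike ray from the origin.

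For a $\Con^1$-chart $(t,x)$ around $0\in\R^{n+1}$ we put
\begin{equation*}
 a(r):=\sup_{|y|\leq r}|dt(y)-dt(0)|\,,\qquad b(r):=\sup_{|y|\leq r}|dx(y)-dx(0)|\,.
\end{equation*}

\begin{prop}\label{prop-obst}
 Let $n\geq2$, let $\omega$ be a modulus, $T_k:=4^{-k}$, and let $0<\ell_k\leq T_k$ with $\ell_k/T_k\to0$. There is a globally hyperbolic metric $g\in\Con^{0,\omega}$ on $\R^{n+1}$, smooth away from $0$, with the following property. If $(t,x)$ is a $\Con^1$-chart around $0$ with $dt$ timelike and $E(g^{-1},(t,x))=0$, then there are $C,R\geq1$ such that for infinitely many $k$
 \begin{equation}\label{eq-obst}
  \omega(\ell_k)\leq C\,b(RT_k)\Big(a(RT_k)+\frac{\ell_k}{T_k}\Big)\,.
 \end{equation}
\end{prop}
\begin{pr}
 Let $\chi\in\Con^\infty_c(\{1<y^0<2\})$ be equal to $1$ on $\{y^0=\frac32,\,|y'|\leq\frac32\}$. With the radial field $Y:=\sum_\mu y^\mu\partial/\partial y^\mu$ and the constant field $V:=\partial/\partial y^2$ we set
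 \begin{equation*}
  H_k:=\omega(\ell_k)\,\chi\Big(\frac y{T_k}\Big)\cos\Big(\frac{T_k}{\ell_k}\,\frac{y^1}{y^0}\Big)\,\frac{Y\otimes V+V\otimes Y}{T_k}\,.
 \end{equation*}
 Then $|H_k|\leq C\omega(\ell_k)$ and $|DH_k|\leq C\omega(\ell_k)/\ell_k$. By \eqref{eq-concave} this gives $\osc_rH_k\leq C\omega(r)$, uniformly in $k$. The supports are disjoint, so $H:=\kappa\sum_kH_k$ is bounded and of class $\Con^{0,\omega}$, and $H(0)=0$. For small $\kappa>0$ the tensor $\eta+H$ is the inverse of a Lorentzian metric $g$ whose causal vectors satisfy $|v|\leq2|v^0|$. Hence $\{y^0=0\}$ is a Cauchy hypersurface and $g$ is globally hyperbolic.

 Let $(t,x)$ be as in the statement. Separate affine changes of $t$ and of $x$ affect $a$ and $b$ only by bounded factors. So we can assume that $t=z^0+u$ and $x^i=z^i+v^i$, where the coordinates $z$ arise from $y$ by a time-orientation preserving Lorentz transformation and $du(0)=0$, $dv(0)=0$. With tensor components and derivatives taken with respect to $z$, the equation $E=0$ gives
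 \begin{equation}\label{eq-lin}
  H^{0i}+\partial_iu-\partial_0v^i=O\big(|du|\,|dv|+|H|(|du|+|dv|)\big)\,.
 \end{equation}
 Let $e_0,\dots,e_n$ be the coordinate basis of $z$, and let $\xi$ be the differential of $y^1/y^0$ at the point $e_0$. Then $\xi\neq0$ and $\xi(e_0)=\xi(V)=0$. Since $V$ is not parallel to $e_0$, it follows that $\xi_i:=\xi(e_i)$ and $V^i:=dz^i(V)$ are the components of two non-zero orthogonal vectors in $\R^n$.

 We substitute $z=(T_ks,\ell_k\zeta)$, where $(s,\zeta)$ ranges over a compact subset of the strip $\{1<s\,y^0(e_0)<2\}\subseteq\R\times\R^n$. For large $k$ only $H_k$ contributes to $H$ at these points. Moreover, uniformly, $y/T_k\to se_0$ and
 \begin{equation*}
  \frac{T_k}{\ell_k}\,\frac{y^1}{y^0}=\vartheta_k+\frac{\xi_j\zeta^j}{s}+O\Big(\frac{\ell_k}{T_k}\Big)
 \end{equation*}
 with constants $\vartheta_k$. Along a subsequence $\vartheta_k\to\vartheta$ modulo $2\pi$. As $dz^0(Y)=T_ks$ and $dz^i(Y)=\ell_k\zeta^i$, we get, locally uniformly on the strip,
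 \begin{equation*}
  \frac{H^{0i}}{\omega(\ell_k)}\to\Theta^i(s,\zeta):=\kappa\,\chi(se_0)\,s\,V^i\cos\Big(\vartheta+\frac{\xi_j\zeta^j}s\Big)\,.
 \end{equation*}
 We have $\chi(se_0)=1$ when $s\,y^0(e_0)=\frac32$, and $\xi_jV^i\neq\xi_iV^j$ for some pair $i\neq j$. For this pair $\partial_{\zeta^j}\Theta^i-\partial_{\zeta^i}\Theta^j$ does not vanish identically. Hence there is a test function $f$ on the strip such that the field $\varphi$ with $\varphi_i=\partial_{\zeta^j}f$, $\varphi_j=-\partial_{\zeta^i}f$ and all other components zero satisfies $\int\Theta^l\varphi_l\,ds\,d\zeta=1$.

 Now integrate \eqref{eq-lin} against $\varphi\,ds\,d\zeta$. There is an $R\geq1$ such that all points occurring below satisfy $|y|\leq RT_k$, and we evaluate $a$ and $b$ at $RT_k$. The first term gives $(1+o(1))\,\omega(\ell_k)$. The second gives zero, because $\varphi$ is divergence free in $\zeta$. For the third we integrate by parts in $s$ and use $\int\varphi\,d\zeta=0$:
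 \begin{equation*}
  -\int\partial_0v^l\,\varphi_l\,ds\,d\zeta=\frac1{T_k}\int\big(v^l(T_ks,\ell_k\zeta)-v^l(T_ks,0)\big)\,\partial_s\varphi_l\,ds\,d\zeta=O\Big(b\,\frac{\ell_k}{T_k}\Big)\,.
 \end{equation*}
 The right-hand side of \eqref{eq-lin} contributes $O(ab)+o(\omega(\ell_k))$, since $a,b\to0$. This proves \eqref{eq-obst} for all large $k$ in the subsequence.
\end{pr}

\begin{thm}\label{thm-sharp}
 Let $n\geq2$.
 \begin{enumerate}
  \item Let $\omega$ be a modulus with $\omega(r)=1/\log(1/r)$ for small $r$. There is a globally hyperbolic metric of class $\Con^{0,\omega}$ on $\R^{n+1}$ that has no orthogonal splitting of class $\Con^{1,\omega'}$, for any modulus with $\omega'=o(\sqrt\omega)$ as $r\to0$. Moreover, in none of its orthogonal splittings is $t$ of class $\Con^{1,\omega}$. In particular $t$ is never smooth, nor $\Con^{1,\alpha}$ for any $\alpha>0$.
  \item For $0<\alpha<1$ there is a globally hyperbolic metric of class $\Con^{0,\alpha}$ on $\R^{n+1}$ that has no orthogonal splitting of class $\Con^{1,\alpha'}$ with $\alpha'>\frac\alpha{2-\alpha}$.
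 \end{enumerate}
\end{thm}
\begin{pr}
 An orthogonal splitting, composed with a chart of $S$, gives a chart as in Proposition \ref{prop-obst}.
 \begin{enumerate}
  \item Take $\ell_k:=T_k^2$. Then $\omega(\ell_k)=\frac12\omega(T_k)$ for large $k$, and $\ell_k/T_k=o(\omega(T_k))$. If $a$ and $b$ are $o(\sqrt\omega)$, the right-hand side of \eqref{eq-obst} is $o(\omega(T_k))$, which is impossible. Since always $b=o(1)$, the same contradiction arises if $a=O(\omega)$.
  \item Take $\omega(r):=r^\alpha$, $\nu:=\frac\alpha{2-\alpha}$ and $\ell_k:=T_k^{1+\nu}$, so that $\omega(\ell_k)=T_k^{2\nu}$. For a $\Con^{1,\alpha'}$-splitting with $\alpha'>\nu$ the right-hand side of \eqref{eq-obst} is $O(T_k^{\alpha'+\nu})=o(T_k^{2\nu})$, which is again impossible.\qedhere
 \end{enumerate}
\end{pr}

\section{Conclusion}
Together with \cite{Sae:16}, Theorem \ref{thm-main} shows that all four classical descriptions of global hyperbolicity are equivalent for continuous metrics. The splitting can have bounded lapse and a prescribed slice, as in the smooth theory. What is lost is smoothness of the time function: in dimension at least three the modulus $\sqrt\omega$ cannot be replaced by $o(\sqrt\omega)$ in a statement valid for all $\omega$.

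Two questions remain open. For a fixed H\"older exponent $\alpha<1$ and dimension at least three, our results only place the best exponent for the differential of the splitting between $\frac\alpha2$ and $\frac\alpha{2-\alpha}$. Also, the obstruction of Section \ref{sec-opt} needs two space dimensions, and we have not determined the optimal regularity for two-dimensional spacetimes.

\end{document}
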